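# A short proof of the Entov–Polterovich theorem on relaxation trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entov and Polterovich proved that, for a robustly interlinked pair of Legendrians, certain contact flows have a trajectory that starts on the first Legendrian and converges to the second. We prove this with one bump function and uniqueness for ordinary differential equations. The proof shows that two of the hypotheses are unnecessary. We also prove a stronger form of their application to the mean field Ising model, using Brouwer's fixed point theorem in place of Legendrian contact homology.

## 1. Known results and what is new

### Setting

Let $(\Sigma,\lambda)$ be a contact manifold whose Reeb field $R$ has a complete flow $R^t$. Hamiltonians are smooth and time-independent. A Hamiltonian is *complete* if its contact flow is complete.

A pair $(\Lambda_0,\Lambda_1)$ of disjoint closed Legendrians is *interlinked*, with constant $\mu>0$, if every complete bounded Hamiltonian $F\ge c>0$ has a trajectory from $\Lambda_0$ to $\Lambda_1$ of duration at most $\mu/c$. It is *robustly interlinked* if all $C^\infty$-close pairs of Legendrians are interlinked.

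Fix a complete Hamiltonian $H$ with flow $\varphi^t$. We use the standard identity
$$\frac{d}{dt}H(\varphi^t x)=\big(H\cdot dH(R)\big)(\varphi^t x).\tag{1}$$

Let a submanifold $M$ be a finite union of components of $\{H=0\}$. Suppose that $M$ separates $\Sigma$ into two open parts $\Sigma_\pm$, of which it is the common boundary, and that $H>0$ on $\Sigma_+$. Let $\Lambda_1\subset M$ be a closed Legendrian. Entov and Polterovich [EP] impose four conditions.

- **(i)** $dH(R)\le 0$ on $\Sigma_+\cap\{H<\kappa_1\}$, for some $\kappa_1>0$.
- **(ii)** $dH(R)\le 0$ on $\Sigma_+\cap\{H\ge\kappa_2\}$, for some $\kappa_2>\kappa_1$.
- **(iii)** $dH(R)<0$ near $\Lambda_1$.
- **(iv)** $\Lambda_1$ has an open neighbourhood $U$ such that every trajectory starting in $U\cap\Sigma_+$ converges to $\Lambda_1$ as $t\to+\infty$.

### The main theorem

The main result of [EP], Theorem 2.6 there, is the following statement with two additional hypotheses: condition (ii) and $\Lambda_0\subset\{H\le\kappa_2\}$.

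**Theorem 1.** *Assume (i), (iii) and (iv), and let $(\Lambda_0,\Lambda_1)$ be robustly interlinked. Then some trajectory of $H$ starts on $\Lambda_0$, lies entirely in $\Sigma_+$, and converges to $\Lambda_1$. In particular, $\Lambda_0\cap\Sigma_+\neq\emptyset$.*

The proof in [EP] pushes $\Lambda_1$ slightly into $\Sigma_+$ and replaces $H$ by a global truncation $u(H)$, cut off from both below and above. Interlinking gives a chord of $u(H)$. Two barrier arguments for the modified flow then keep this chord out of the two truncated regions. To apply interlinking one also needs $u(H)$ to be complete, a point not discussed there.

We keep the push-off and the use of (1). The new idea is to exploit the time bound $\mu/c$, which is part of the definition of interlinking but is not used in that proof. It confines the chord in advance to a compact set. This removes the truncation, the upper barrier and the analysis of the modified flow, and it makes completeness immediate. Section 2 contains the whole proof.

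### The Ising model

On $\mathbb R^3$ take $\lambda=dz-p\,dq$. For $b\in\mathbb R$ and $\beta>0$ put $\phi_\beta(u)=\beta^{-1}\log(2\cosh\beta u)$ and
$$\Lambda_{b,\beta}=\{p=\phi_\beta'(q+bp),\ \ z=\phi_\beta(q+bp)-bp^2/2\}.$$
In the coordinates
$$Q=q+bp,\qquad P=p-\phi_\beta'(Q),\qquad Z=z-\phi_\beta(Q)+bp^2/2$$
we have $\lambda=dZ-P\,dQ$ and $\Lambda_{b,\beta}=\{P=Z=0\}$.

Consider the setting above with the non-compact Legendrian $\Lambda_1=\Lambda_{b,\beta}$. Assume that $H$, $M$, $\Sigma_\pm$ and $U$ are invariant under a shift $Q\mapsto Q+\tau$, where $\tau>0$.

**Theorem 2.** *Assume (i), (iii) and (iv). If $a<b$ or $\alpha>\beta$, then some trajectory of $H$ starts on $\Lambda_{a,\alpha}$, lies entirely in $\Sigma_+$, and converges to $\Lambda_{b,\beta}$.*

Theorem 3.3 of [EP] gives this conclusion under (i)–(iv) in two cases:

- $a>b\ge0$, $\alpha>\beta$, and $H<0$ near some point $(P,Q,Z)=(0,Q_0,(a-b)/2)$;
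- $a<b$.

That proof treats the two cases separately. In the first it modifies $\Lambda_{a,\alpha}$ to close it up, counts Reeb chords and checks their non-degeneracy. Both cases rest on the interlinking theorems of [EP2], which use Legendrian contact homology. Our proof, in Sections 3 and 4, covers both cases at once. Its only topological input is Brouwer's theorem.

I know of no other proof of either theorem of [EP]. Jin, Yan and Zhao [JYZ] construct related orbits by weak KAM methods, but they need Legendrian graphs and a Hamiltonian that is convex and superlinear in the momenta. Theorem 2.9 of [EP], a variant under different hypotheses, is not treated here.

## 2. Proof of Theorem 1

By (1), $H$ never vanishes on a trajectory through a point of $\Sigma_+$. Such a trajectory cannot meet $M$, so $\Sigma_+$ is invariant under the flow.

The point of the following lemma is that $c$ does not depend on $T$.

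**Lemma 3.** *Assume (i). Let $L\subset\Sigma_+$ be compact, and let $0<c<\min(\kappa_1,\min_L H)$. For every $T>0$ there is a complete Hamiltonian $F\ge c$, equal to $c$ outside a compact set, whose flow $\psi^t$ satisfies*
$$\psi^{-t}y=\varphi^{-t}y\qquad(y\in L,\ 0\le t\le T).$$

*Proof.* By (1) and (i), $H$ is non-increasing along a trajectory in $\Sigma_+$ while its value is below $\kappa_1$. So no such trajectory passes from $\{H\le c\}$ to $\{H>c\}$. Hence the compact set
$$C=\bigcup_{0\le t\le T}\varphi^{-t}(L)$$
lies in the open set $\{H>c\}$. Choose a smooth function $\chi\ge0$, compactly supported in $\{H>c\}$ and equal to $1$ near $C$. Put
$$F=c+\chi\cdot(H-c).$$
Then $F\ge c$. Outside a compact set its vector field is the complete field $cR$, so $F$ is complete. Since $F=H$ near $C$, the stated equality follows from uniqueness for ordinary differential equations. ∎

*Proof of Theorem 1.* By (iii), near $\Lambda_1$ the set $M=\partial\Sigma_+$ is a regular level of $H$, the side $\{H>0\}$ is $\Sigma_+$, and $-R$ points into that side. So for small $\varepsilon>0$,
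$$L:=R^{-\varepsilon}(\Lambda_1)\subset U\cap\Sigma_+.\tag{2}$$
By robustness, we may also assume that $(\Lambda_0,L)$ is interlinked, with some constant $\mu$.

Fix $c$ as in Lemma 3, and apply the lemma with $T=\mu/c$. Interlinking, applied to $F$, gives $x\in\Lambda_0$, $y\in L$ and $t\in[0,T]$ with
$$x=\psi^{-t}y=\varphi^{-t}y.$$
Thus the $H$-trajectory of $x$ passes through $y\in U\cap\Sigma_+$. It lies in $\Sigma_+$ by invariance, and it converges to $\Lambda_1$ by (iv). ∎

## 3. Approximate chords between graphs

In Theorem 1 interlinking is a hypothesis. For Theorem 2 we must produce the chords ourselves. Approximate chords will be enough, because the basin of attraction is open.

The method of this section is classical in spirit. The function $A_t$ below is a discrete Herglotz action (compare [VBS]). It plays the role of the generating families of Chaperon [Cha] and Chekanov [Che]. Minimax values of generating families were developed by Viterbo [V], and their growth along positive isotopies is used in [B, CFP, CN]. The minimax step is the usual saddle point argument [R]. We do not invoke any theorem from these works.

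On $(\mathbb R^3,dz-p\,dq)$, in coordinates $(p,q,z)$, the contact vector field of $F$ is
$$X=(F_q+pF_z,\ -F_p,\ F-pF_p).$$
Write $j^1f=\{(f'(q),q,f(q)):q\in\mathbb R\}$. Distances are Euclidean.

**Lemma 4.** *Let $F\ge c>0$ be bounded together with its first and second derivatives, and equal to $c$ for $|p|$ large. Let $\psi^t$ be its flow. Let $f,g:\mathbb R\to\mathbb R$ be smooth, with $f'$ bounded and*
$$0<\mu:=\sup(g-f)<\infty .$$
*Then*
$$\operatorname{dist}\Big(j^1f,\ \bigcup_{0\le t\le\mu/c}\psi^{-t}(j^1g)\Big)=0 .$$

*Proof.* Put $T=\mu/c$. The field $X$ is bounded and Lipschitz. Hence its flow is complete, and the maps $\psi^s$ with $|s|\le T$ have a common Lipschitz constant.

Fix a large integer $N$. For $t\in[0,T]$ put $h=t/N$. Given
$$\xi=(q_0,\dots,q_N,p_1,\dots,p_N)\in\mathbb R^{2N+1},$$
set $p_0=f'(q_0)$ and $z_0=f(q_0)$, and define
$$z_j=z_{j-1}+p_j(q_j-q_{j-1})+hF(p_j,q_{j-1},z_{j-1}),\qquad A_t(\xi)=z_N-g(q_N).\tag{3}$$
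Summing over $j$ gives
$$A_0=f(q_0)-g(q_N)+\sum_{j=1}^Np_j(q_j-q_{j-1}),\qquad A_t\ge A_0+ct.\tag{4}$$
Also $\partial_hz_j=(1+hF_z)\,\partial_hz_{j-1}+F$. So $A_t(\xi)$ is Lipschitz in $t$, uniformly in $\xi$.

**Step 1: for some $t$, the function $A_t$ has almost critical points near level $0$.**

Let $D\xi=(q_j-q_{j-1})_{j=1}^N$. Let $\Gamma$ be the set of continuous maps $\gamma:\mathbb R^N\to\mathbb R^{2N+1}$ for which $v\mapsto v-D\gamma(v)$ is bounded. Put
$$m(t)=\inf_{\gamma\in\Gamma}\ \sup_{v\in\mathbb R^N}A_t(\gamma(v)).$$

For $\gamma\in\Gamma$, the bounded map $v\mapsto v-D\gamma(v)$ has a fixed point by Brouwer's theorem. At that point $D\gamma(v)=0$, so all the $q_j$ coincide and $A_0(\gamma(v))\ge-\mu$. On the other hand, for any fixed $q_0$ the formulas
$$q_j=q_{j-1}+v_j,\qquad p_j=-v_j+\int_0^1g'(q_{j-1}+sv_j)\,ds$$
define a map $\gamma\in\Gamma$ with $A_0(\gamma(v))=f(q_0)-g(q_0)-|v|^2$. Therefore $m(0)=-\mu$.

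By the uniform Lipschitz bound, $m$ is finite and continuous. By (4), $m(T)\ge0$. So we can fix $t\in[0,T]$ with $m(t)=0$. We claim that for every $\delta>0$ there is a point $\xi$ with
$$|A_t(\xi)|\le\delta,\qquad|\nabla A_t(\xi)|\le\delta.\tag{5}$$

Suppose not. The flow of the bounded field $-\nabla A_t/(1+|\nabla A_t|^2)$ never increases $A_t$. On $\{|A_t|\le\delta\}$ it decreases $A_t$ at rate at least $\delta^2/(1+\delta^2)$. So after a fixed finite time it carries $\{A_t\le\delta\}$ into $\{A_t\le-\delta\}$. In that time it moves points a bounded distance, so it preserves $\Gamma$. Applying it to a map $\gamma$ with $\sup A_t\circ\gamma\le\delta$ gives $m(t)\le-\delta$, a contradiction.

**Step 2: such points are approximate trajectories.**

Consider the one-forms $\theta_j=dz_j-p_j\,dq_j$ on $\mathbb R^{2N+1}$, and note that $\theta_0=0$. Differentiating (3) gives
$$\theta_j=k_j\theta_{j-1}+\rho_j\,dq_{j-1}+\sigma_j\,dp_j,$$
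where
$$k_j=1+hF_z,\qquad\rho_j=h(F_q+p_jF_z)-k_j(p_j-p_{j-1}),\qquad\sigma_j=q_j-q_{j-1}+hF_p .$$
Here and below, $F$ and its derivatives are evaluated at $\eta_j=(p_j,q_{j-1},z_{j-1})$. It follows that
$$dA_t=\big(p_N-g'(q_N)\big)\,dq_N+\sum_{j=1}^Nk_{j+1}\cdots k_N\,\big(\rho_j\,dq_{j-1}+\sigma_j\,dp_j\big).$$

For $N$ large, every $k_j$ is at least $1/2$. Take $\xi$ as in (5), with $\delta=2^{-N}N^{-2}$. Then
$$|\rho_j|,\quad|\sigma_j|,\quad|p_N-g'(q_N)|,\quad|z_N-g(q_N)|\quad\le\ N^{-2}.\tag{6}$$

In what follows, implied constants depend only on $F$, $T$ and $\sup|f'|$. Since $k_j=1+O(N^{-1})$, the bound on $\rho_j$ gives
$$p_j-p_{j-1}=h(F_q+p_jF_z)+O(N^{-2}).$$
This is $O(N^{-1})$ because $X$ is bounded, so all the $p_j$ are $O(1)$. The bound on $\sigma_j$ and (3) now give
$$q_j-q_{j-1}=-hF_p+O(N^{-2}),\qquad z_j-z_{j-1}=h(F-p_jF_p)+O(N^{-2}).$$

Put $y_j=(p_j,q_j,z_j)$. Since $\eta_j=y_{j-1}+O(N^{-1})$ and $X$ is bounded and Lipschitz, these three estimates say that
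$$y_j=y_{j-1}+hX(\eta_j)+O(N^{-2})=\psi^h(y_{j-1})+O(N^{-2}).$$
Apply $\psi^{-jh}$ and sum over $j$. The sum telescopes to
$$\psi^{-t}(y_N)=y_0+O(N^{-1}).$$
Now $y_0\in j^1f$, and by (6) the point $y_N$ is within $2N^{-2}$ of $j^1g$. So the distance in the statement is $O(N^{-1})$. Let $N\to\infty$. ∎

## 4. Proof of Theorem 2

**Both Legendrians are graphs in suitable coordinates.** Put
$$s=\max(a,b),\qquad x=q+sp,\qquad w=z+sp^2/2,$$
so that $\lambda=dw-p\,dx$. With the parameter $u=q+ap\in\mathbb R$, the curve $\Lambda_{a,\alpha}$ is given by
$$p=\tanh\alpha u,\qquad x=u+(s-a)p,\qquad w=\phi_\alpha(u)+(s-a)p^2/2 .$$
Along it $dx/du\ge1$ and $dw=p\,dx$. So in the coordinates $(p,x,w)$ it equals $j^1f_{a,\alpha}$, for a smooth function $f_{a,\alpha}$ on $\mathbb R$ with $|f_{a,\alpha}'|<1$. Since $\phi_\alpha(u)-|u|\to0$ as $|u|\to\infty$, we have
$$f_{a,\alpha}(0)=\frac{\log2}{\alpha},\qquad\lim_{|x|\to\infty}\big(f_{a,\alpha}(x)-|x|\big)=\frac{a-s}{2}.$$

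The same formulas hold for $(b,\beta)$. Hence $f_{b,\beta}-f_{a,\alpha}$ is bounded, equals $(\beta^{-1}-\alpha^{-1})\log2$ at $0$, and tends to $(b-a)/2$ at infinity. If $\alpha>\beta$ or $a<b$, its supremum is therefore positive.

**Applying the two lemmas.** In the quotient by the shift, $\Lambda_{b,\beta}$ is compact. So (2) holds for $L=\{P=0,\ Z=-\varepsilon\}$ when $\varepsilon$ is small. Put $f=f_{a,\alpha}$ and $g=f_{b,\beta}-\varepsilon$, so that $L=j^1g$. Take $\varepsilon$ small enough that also $\mu=\sup(g-f)>0$.

Apply Lemma 3 in the quotient with $T=\mu/c$, and lift to $\mathbb R^3$. We obtain a $Q$-periodic Hamiltonian $F\ge c$, equal to $c$ outside a tube $\{|P|+|Z|\le r\}$, such that
$$C:=\bigcup_{0\le t\le T}\varphi^{-t}(L)=\bigcup_{0\le t\le T}\psi^{-t}(j^1g).$$
The tube lies in the slab $\{|p|\le r+1\}$. On every such slab, the functions
$$Q=x-(s-b)p,\qquad P=p-\phi_\beta'(Q),\qquad Z=w-\phi_\beta(Q)-(s-b)p^2/2$$
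have bounded first and second derivatives in $(p,x,w)$. So $F$ satisfies the hypotheses of Lemma 4 in the coordinates $(p,x,w)$, and
$$\operatorname{dist}(\Lambda_{a,\alpha},C)=0 .$$
Both sets lie in a slab, so their distance is also zero in the coordinates $(P,Q,Z)$.

**Conclusion.** The set
$$B=\bigcup_{t\ge0}\varphi^{-t}(U\cap\Sigma_+)$$
is open, is invariant under the shift, and contains $C$. Since $C$ is compact modulo the shift, $B$ contains a neighbourhood of $C$ of uniform radius. Hence $B$ meets $\Lambda_{a,\alpha}$. The trajectory of any point of $B$ lies in $\Sigma_+$ and, by (iv), converges to $\Lambda_{b,\beta}$. ∎

## 5. Two complements

Neither of these is used above.

**Robustness can be dropped from Theorem 1.** It was used only to know that $(\Lambda_0,L)$ is interlinked. This already follows if $(\Lambda_0,\Lambda_1)$ is interlinked, say with constant $\mu_0$.

To see this, take a compactly supported Hamiltonian equal to $1$ near $\Lambda_1$ and to $0$ near $\Lambda_0$. For small $\varepsilon$, its time $-\varepsilon$ map $\Phi$ fixes $\Lambda_0$ and sends $\Lambda_1$ to $L$. Write $\Phi^*\lambda=k\lambda$, where $k>0$ and $k=1$ outside a compact set. Let $F\ge c>0$ be complete and bounded, with flow $\psi^t$. The flow $\Phi^{-1}\psi^t\Phi$ has the complete bounded Hamiltonian $(F\circ\Phi)/k\ge c/\max k$. So $(\Lambda_0,L)$ is interlinked with constant $\mu_0\max k$.

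**Periodicity in Theorem 2 can be replaced by uniform bounds.** Section 3.6 of [EP] asks whether this is possible. In place of periodicity, assume the following.

- $H=-\nu Z+G$, where $\nu>0$ is a constant and $G(P,Q,Z)$ is bounded together with its first and second derivatives.
- For some $r_0>0$, we have $U=\{|P|+|Z|<r_0\}$ and $H_Z\le-r_0$ on $U$.

For $\varepsilon<r_0$, the backward Reeb segments from $\Lambda_{b,\beta}$ to $L$ enter $\Sigma_+$, and $H$ grows along them at rate at least $r_0$. So (2) holds and $H\ge r_0\varepsilon$ on $L$. Choose $c>0$ with $2c<\min(\kappa_1,r_0\varepsilon)$. As in Lemma 3, $H>2c$ on $C$.

Along the flow, $|\dot P|+|\dot Z|\le\mathrm{const}\cdot(1+|P|+|Z|)$. So over a bounded time interval every tube stays inside a larger tube. On each tube, $H$ and its vector field are Lipschitz. Hence, for some $\delta>0$, the $\delta$-neighbourhood of $C$ lies in a tube, in $\{H>c\}$ and, by Gronwall's inequality, in $B$.

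Let $\chi$ be the indicator function of the $\delta/2$-neighbourhood of $C$, mollified at scale $\delta/4$. Then $F=c+\chi\cdot(H-c)$ is at least $c$ and is bounded together with its first two derivatives. It equals $c$ outside a tube and equals $H$ near $C$. Lemma 4 applies as in Section 4 and shows that $\Lambda_{a,\alpha}$ meets the $\delta$-neighbourhood of $C$, and hence meets $B$.
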